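\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hI}{\widehat I}
\newcommand{\hT}{\widehat T}
\newcommand{\hS}{\widehat S}
\newcommand{\hD}{\widehat D}
\newcommand{\hR}{\widehat R}
\newcommand{\hf}{\widehat f}
\newcommand{\hH}{\widehat H}
\newcommand{\hB}{\widehat B}
\newcommand{\hw}{\widehat w}
\newcommand{\tB}{\widetilde B}
\newcommand{\by}{\mathbf y}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Unimodal natural extensions and first entry times]{Unimodal natural extensions and sphere homeomorphisms: a proof by first entry times}
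\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyland, de Carvalho and Hall proved that the natural extensions of a family of unimodal maps with entropy greater than $\frac12\log2$ are semi-conjugate to a continuous family of sphere homeomorphisms, with all fibers but one having at most three points. We give a short proof which treats all parameters at once. It uses no prime ends, height or kneading theory, and it removes the regularity hypotheses. The same construction then gives a short proof of their classification of the prime ends of the Barge--Martin embeddings.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Inverse limits have served as models of attractors since the work of Williams~\cite{Wi}. Barge and Martin~\cite{BM} showed that the inverse limit of any interval map is the attractor of a planar homeomorphism. For unimodal maps these continua are intricate, and their topology is very sensitive to the parameter~\cite{BBS}. Nevertheless, Boyland, de Carvalho and Hall~\cite{BCH} found that a small amount of gluing turns each of them into a sphere, and that the induced homeomorphisms vary continuously. For tent maps these homeomorphisms include the generalized pseudo-Anosov maps of~\cite{dCH}, and they were later shown to be measurable pseudo-Anosov~\cite{mpa}.

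The proof in~\cite{BCH} is the only one known to us. It sorts unimodal maps into types using their height, describes a decomposition of the Barge--Martin sphere for each type, and verifies upper semi-continuity by examining how one type can converge to another. Here the decomposition is given a single definition. We try to lift each orbit to the disk obtained by slitting the sphere along the interval, and we record when and where the lift first enters a certain rectangle. Upper semi-continuity, with or without a parameter, then comes down to the fact that a sequence of entry times has a subsequence which is constant or tends to $\pm\infty$.

Several ingredients are borrowed. The outside map comes from~\cite{dCH}. From~\cite{BCH} we take the map~$H$, the plan of collapsing stable sets by the theorems of Moore and Dyer--Hamstrom, the uniqueness argument of Lemma~\ref{lem:lifts}, the strategy of Section~\ref{sec:pcf}, and the coordinates and crosscuts of Section~\ref{sec:prime}. Our lifts are akin to the extreme elements of~\cite{mpa}. The relation between height and rotation number is in~\cite{dCH,BCH}; see also~\cite{ABC}, and see~\cite{AC} for a symbolic treatment of the prime ends of tent maps. What is new is the description of the decomposition by entry times, and the uniform arguments that this allows. No lemma proved in~\cite{BCH} is assumed.

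\subsection{Background}
Only the first of the following three subsections is needed for Theorem~A.

\subsubsection{Unimodal maps and inverse limits}
Let $I=[a,b]$. A continuous map $f\colon I\to I$ is \emph{unimodal} if, for some $c\in(a,b)$, it increases strictly on $[a,c]$ and decreases strictly on $[c,b]$, with $f(c)=b$ and $f(b)=a$. We write $h$ for topological entropy.

An \emph{orbit} of a map $F\colon Y\to Y$ is a sequence $(z_i)_{i\in\Z}$ with $F(z_i)=z_{i+1}$. The orbits form the \emph{inverse limit} $\widehat Y\subset Y^\Z$, and the \emph{natural extension} is the shift $\widehat F(z)_i=z_{i+1}$. Two orbits are close if they agree at a very negative index.

\subsubsection{Kneading sequences and height}
An \emph{itinerary} of $x\in I$ is a sequence $\mu_0\mu_1\dots$ of $0$s and $1$s such that $f^k(x)\le c$ when $\mu_k=0$ and $f^k(x)\ge c$ when $\mu_k=1$. Call a word \emph{even} or \emph{odd} according to its number of $1$s. The order $\preceq$ on sequences is determined by $0\ldots\prec1\ldots$ and the rule that an even prefix preserves order and an odd prefix reverses it. If $x<x'$, then each itinerary of $x$ is $\preceq$ each itinerary of $x'$. The \emph{kneading sequence} $\kappa=\kappa_0\kappa_1\dots$ is the least itinerary of~$b$.

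For $0<q<1/2$, consider the sequence whose $k$th symbol is
\begin{equation}\label{eq:sturm}
\fl{(k+1)q}-\fl{(k-1)q}\qquad(k\ge0).
\end{equation}
When $q=m/n$ in lowest terms, let $w=w_q$ consist of its first $n-1$ symbols, and let $\hw$ be $w$ reversed. Then $w$ is odd, the sequence is $(w1)^\infty$, and $w01=10\hw$. Hall's \emph{height}~\cite{Ha} is characterized as follows.
\begin{itemize}
\item The height is $0=0/1$ if and only if $\kappa=10^\infty$.
\item It is the irrational number $q$ if and only if $\kappa$ is the sequence~\eqref{eq:sturm}.
\item It is $m/n\in(0,1/2)$ if and only if $(w1)^\infty\preceq\kappa\preceq10(\hw1)^\infty$.
\end{itemize}
As in~\cite{BCH}, a map of rational height has \emph{endpoint type} if $\kappa$ is one of $10^\infty$, $(w1)^\infty$, $(w0)^\infty$, $10(\hw1)^\infty$. Otherwise it has \emph{interior type}.

\subsubsection{Prime ends}\label{sec:pe}
Let $U$ be the complement of a non-degenerate non-separating continuum in a sphere, and fix a base point in~$U$. A \emph{crosscut} is an arc which misses the base point and meets the continuum exactly at its ends. It cuts off a region of $U$ not containing the base point. A \emph{chain} is a sequence of disjoint crosscuts whose regions decrease and whose diameters tend to zero. Two chains define the same \emph{prime end} if each region of either contains a region of the other.

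The \emph{impression} of a prime end is the intersection of the closures of its regions. Its \emph{principal set} consists of the points to which some chain representing it converges. It is of the \emph{first kind} if its impression is a point. Otherwise it is of the \emph{second}, \emph{third} or \emph{fourth kind} according as its principal set is a point, the whole impression, or neither.

We use the following standard facts~\cite{Ma}. Adding the set $\PP$ of prime ends to $U$ gives a closed disk with boundary~$\PP$. The regions of a chain, each taken with the prime ends having chains inside it, form a neighborhood base at the prime end of the chain. A principal set is non-empty, and lies in the limit set of every ray in $U$ converging to its prime end. A ray which lands at a point of the continuum converges to a prime end; such landing points are called \emph{accessible}.

\subsection{Semi-conjugacy to sphere homeomorphisms}
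Our main aim is the following theorem. A \emph{generalized pseudo-Anosov map}~\cite{dCH} is defined like a pseudo-Anosov map, except that the singularities of its foliations may accumulate on a finite invariant set.

\begin{thmA}
Let $\{f_t\}_{t\in J}$ be a continuous family of unimodal maps of $I$, parametrized by an interval $J$, with $h(f_t)>\frac12\log2$. There are a continuous family of homeomorphisms $\chi_t\colon S^2\to S^2$ and continuous surjections $g_t\colon\hI_t\to S^2$ with $g_t\circ\hf_t=\chi_t\circ g_t$, such that:
\begin{enumerate}[(a)]
\item Apart from one fiber $E_t$, the fibers of $g_t$ have at most three points, and only countably many have three.
\item $E_t$ is invariant and has zero entropy, and $h(\chi_t)=h(f_t)$.
\item If $f_t$ is a post-critically finite tent map, then $\chi_t$ is conjugate to the generalized pseudo-Anosov map associated with $f_t$ in~\cite{dCH}.
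\end{enumerate}
\end{thmA}

A family with a moving core is covered after affine rescaling. The proof occupies Sections~\ref{sec:prelim}--\ref{sec:semi}. In~\cite{BCH} the maps are also assumed to satisfy regularity conditions, which include:
\begin{enumerate}[(R1)]
\item If $\kappa$ is not periodic, then no two points share an itinerary.
\item No three fixed points of an iterate of $f$ share an itinerary.
\end{enumerate}
Theorem~A needs neither. This is useful, since (R2) fails for a quadratic map just after a period doubling.

\subsection{Prime ends of the attractors}
In Section~\ref{sec:prime} and the appendix we reuse the construction to prove the other principal result of~\cite{BCH}. The embedding $\hI\subset\hT$ is the one analyzed there, and is recalled in Section~\ref{sec:H}. An \emph{immersed} line or half-line is a continuous injective image of $\R$ or $[0,\infty)$.

\begin{thmB}
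Let $f$ be a unimodal map of height $q$ with $h(f)>\frac12\log2$, satisfying \textup{(R1)} and \textup{(R2)}. The prime end rotation number of $\hH\colon(\hT,\hI)\to(\hT,\hI)$ is $q$. The prime ends which are not of the first kind have impression $\hI$, and are as follows.
\begin{enumerate}[(a)]
\item If $q$ is irrational, they form a Cantor set and are of the second kind. The accessible set is a disjoint union of countably many arcs and uncountably many points.
\item If $q=m/n$ and $f$ has endpoint type, there are $n$ of them, of the second kind. The accessible set is a disjoint union of $n$ immersed half-lines.
\item If $q=m/n$ and $f$ has interior type, there are $n$ of them. When $\kappa\succ w0(w1)^\infty$ they are of the third kind. Otherwise they are of the fourth kind, with principal sets homeomorphic to $\varprojlim([a,f^n(a)],f^n)$. The accessible set is a disjoint union of $n$ immersed lines.
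\end{enumerate}
\end{thmB}

\section{Preliminaries}\label{sec:prelim}
We state here the general topological results that we use. In this section $J$ is a compact interval. A homeomorphism between spaces lying over $J$ is \emph{slice-preserving} if it commutes with the projections to~$J$.

\begin{thm}[Brown's theorem with a parameter]\label{thm:brown}
Let $\{H_t\}_{t\in J}$ be a continuous family of surjections of a $2$-sphere $T$, all with connected point preimages. Then $\hT_*=\{(z,t):z\in\hT_t\}\subset T^\Z\times J$ admits a slice-preserving homeomorphism to $S^2\times J$.
\end{thm}

Each $H_t$ is a uniform limit of homeomorphisms, by Youngs~\cite{Yo}. As noted in~\cite{fam}, local contractibility of the homeomorphism group~\cite{EK} allows the approximations to be chosen continuously in~$t$. The statement is then Theorem~2.1 of~\cite{fam}, which extends Brown's theorem~\cite{Br}.

The next result is the parametrized form of Moore's theorem~\cite{Mo}, established in the proof of Theorem~8 of~\cite{DH}. Recall that a decomposition of a compact metric space is upper semi-continuous precisely when its equivalence relation is closed.

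\begin{thm}[Dyer--Hamstrom]\label{thm:DH}
Let $\cG$ be an upper semi-continuous decomposition of $S^2\times J$ whose elements are non-separating subcontinua of slices. Suppose that some arc meets every slice in a one-point element of $\cG$. Then $(S^2\times J)/\cG$ admits a slice-preserving homeomorphism to $S^2\times J$.
\end{thm}

A non-empty compact metric space is \emph{acyclic} if its reduced \v Cech cohomology vanishes. We need three textbook facts~\cite{Sp}.
\begin{itemize}
\item A compact metric space is acyclic if it maps onto an acyclic one with acyclic point preimages (Vietoris--Begle).
\item Inverse limits, and so decreasing intersections, of acyclic spaces are acyclic (continuity).
\item An acyclic subset of $S^2$ is a non-separating continuum (Alexander duality).
\end{itemize}

\section{The Barge--Martin sphere and lifts of orbits}
In this section we define the sphere $\hT$ and the lifts of its points. Fix a unimodal map $f$ with $h(f)>\frac12\log2$. Let $p$ be its fixed point in $(c,b)$, and let $\alpha\in(c,b]$ be the point with $f(\alpha)=f(a)$. Then
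\begin{equation}\label{eq:hyp}
f(a)<p<\alpha .
\end{equation}
Indeed, if $f(a)\ge p$, then $f$ exchanges $[a,p]$ and $[p,b]$, and $f^2$ has at most two laps on each, giving $h(f)\le\frac12\log2$. The second inequality follows from $f(\alpha)<f(p)$.

\subsection{The outside map}
\begin{defn}[$S$, $\tau$, $\Gamma$, $e$, $B$]
Form a circle $S$ from a lower and an upper copy of $I$, joined at $a$ and at $b$. Denote the two copies of $x$ by $x_\ell$ and $x_u$, and let $\tau\colon S\to I$ send both to~$x$. Put $\Gamma=\{x_u:a<x<\alpha\}$ and $e=f(a)_\ell$. The \emph{outside map} $B\colon S\to S$ sends $\overline\Gamma$ to $e$, and satisfies
\[
B(x_\ell)=f(x)_\ell\ \ (x\le c),\qquad
B(x_\ell)=f(x)_u\ \ (x\ge c),\qquad
B(x_u)=f(x)_\ell\ \ (x\ge\alpha).
\]
\end{defn}
So $B$ is a monotone map of degree one, carrying $S\setminus\overline\Gamma$ bijectively to $S\setminus\{e\}$. Outside $\Gamma$ we have $\tau\circ B=f\circ\tau$.

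\subsection{The maps $G$ and $H$}\label{sec:H}
\begin{defn}[$D$, $T$, $\rho$, $\Omega$, $G$, $H$]
Let $D$ be the disk $S\times[0,\infty]$ with $S\times\{\infty\}$ collapsed to a point, and identify its boundary $S\times\{0\}$ with $S$. Gluing $x_\ell$ to $x_u$ for every $x$ gives a sphere $T\supset I$ and a quotient map $\rho\colon D\to T$. Put
\[
\Omega=\Gamma\times[0,1),\qquad G(y,s)=\bigl(B(y),\max(s-1,0)\bigr).
\]
Let $\lambda(s)=(1-s)b+sf(a)$, and define $H\colon T\to T$ by
\begin{equation}\label{eq:H}
\begin{aligned}
H\circ\rho&=\rho\circ G&&\text{on }D\setminus\Omega,\\
H(\rho(x_u,s))&=\min\{f(x),\lambda(s)\}\in I&&\text{for }(x_u,s)\in\overline\Omega .
\end{aligned}
\end{equation}
\end{defn}
Both formulas give $f(a)$ on the three sides $\overline\Omega\setminus\Omega$ of the rectangle $\overline\Omega$, and they give $f\circ\tau$ on $S$. Hence $H$ is well defined and continuous, $H|_I=f$, and $\hI\subset\hT$. Up to a change of the coordinate $s$, this is the map $H$ of~\cite{BCH}.

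\begin{defn}[The level sets $L_v$]
For $v\in[f(a),b]$, let $L_v$ be the subset of $\overline\Omega$ on which $H\circ\rho=v$.
\end{defn}
Explicitly, let $x\le x'$ be the solutions of $f=v$ in $[a,\alpha]$, and let $s_v=\lambda^{-1}(v)$. Then $L_v$ consists of $\{x_u,x'_u\}\times[0,s_v]$ and the horizontal segment joining $(x_u,s_v)$ to $(x'_u,s_v)$ in $\overline\Omega$. It is an arc, or a point if $v=b$. The sets $L_v$ with $v>f(a)$ partition $\Omega$, while $L_{f(a)}=\overline\Omega\setminus\Omega$.

\begin{lem}\label{lem:fibers}
The maps $G\colon D\setminus\Omega\to D$ and $H\colon T\to T$ are onto, and their point preimages are points or arcs.
\end{lem}
\begin{proof}
For both maps, the preimage of $(y,s)$ with $s>0$ is $B^{-1}(y)\times\{s+1\}$. For the first map, the preimage of $(y,0)$ is the vertical $B^{-1}(y)\times[0,1]$ if $y\ne e$, and is $L_{f(a)}$ if $y=e$.

Now let $v\in I$. If $v<f(a)$, then $v$ has a single $f$-preimage $x>\alpha$, and $H^{-1}(v)$ is the arc $\rho(\{x_\ell,x_u\}\times[0,1])$. If $v\ge f(a)$, then $H^{-1}(v)$ is the union of $\rho(L_v)$ and the verticals $\rho(\{x_\ell\}\times[0,1])$ with $f(x)=v$. Each of these verticals either lies in $\rho(L_v)$ or prolongs it at one end, so the union is an arc.
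\end{proof}

In particular $\hT$ is a sphere, by Theorem~\ref{thm:brown}.

\subsection{Lifts}
\begin{defn}[$k$-path, $k$-lift, the set ${[K]}_k$]
Let $k\in\Z$. A \emph{$k$-path} is a sequence $(\zeta_i)_{i\le k}$ in $D$ such that
\[
\zeta_i\notin\Omega\quad\text{and}\quad G(\zeta_i)=\zeta_{i+1}\qquad\text{for all }i<k .
\]
It \emph{ends at} $\zeta_k$. By~\eqref{eq:H}, there is exactly one $z\in\hT$ with $z_i=\rho(\zeta_i)$ for all $i\le k$, and we call the path a \emph{$k$-lift} of~$z$. For compact $K\subset D$, let $[K]_k$ be the set of orbits having a $k$-lift which ends in~$K$.
\end{defn}

\begin{lem}\label{lem:lifts}
Let $z\in\hT$ and $k\in\Z$.
\begin{enumerate}[(a)]
\item $z$ has at most one $k$-lift.
\item $z$ has a $(k+1)$-lift if and only if it has a $k$-lift ending outside $\Omega$.
\item If $z_k\notin I$, then $z$ has a $k$-lift.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Two lifts which differ at one index differ at all earlier ones. So for all sufficiently negative $i$, their $i$th terms are the two distinct points $(z_i)_\ell$ and $(z_i)_u$ of $S$. The second is not in $\Gamma$, so $z_i\ge\alpha$ for all these~$i$. But $z_{i-1}\ge\alpha$ implies $z_i\le f(a)<\alpha$, by~\eqref{eq:hyp}.

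(b) In one direction, delete the last term. In the other, append $G(\zeta_k)$ and use~\eqref{eq:H}.

(c) The points $z_i$ with $i<k$ have second coordinate greater than~$1$, so we can take $\zeta_i=\rho^{-1}(z_i)$.
\end{proof}

\begin{lem}\label{lem:acyclic}
If $K\subset D$ is acyclic, then so is $[K]_k$.
\end{lem}
\begin{proof}
Let $K_0=K$ and $K_{j+1}=G^{-1}(K_j)\setminus\Omega$. These compact sets are acyclic, by Lemma~\ref{lem:fibers} and induction. Their inverse limit is the space of $k$-paths ending in~$K$. It maps continuously onto $[K]_k$, and does so injectively by Lemma~\ref{lem:lifts}(a).
\end{proof}

\section{The semi-conjugacy}\label{sec:semi}
We first describe the decomposition for a single map. We then check that it is upper semi-continuous in families, and finally identify the quotient in the post-critically finite case.

\subsection{The decomposition}
By Lemma~\ref{lem:lifts}, exactly one of the following holds for each $z\in\hT$:
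\begin{itemize}
\item $z$ has no lift, in which case $z\in\hI$;
\item for exactly one $k$, its \emph{entry time}, $z$ has a $k$-lift ending in $\Omega$;
\item $z$ has a $k$-lift for every $k$.
\end{itemize}
The following sets therefore partition $\hT$.

\begin{defn}[$\cG$, $X$]
The elements of $\cG$ are the singletons $\{z\}$ for which $z$ has no lift; the sets $[L_v]_k$ with $k\in\Z$ and $f(a)<v\le b$; and the set $X=\bigcap_{k}[D]_k$.
\end{defn}
The shift $\hH$ permutes these sets and preserves~$X$. They are acyclic by Lemma~\ref{lem:acyclic}, since $X$ is a decreasing intersection. So they are non-separating continua. The omitted value $v=f(a)$ will arise in limits, and the next lemma deals with it.

\begin{lem}\label{lem:edge}
For every $v\in[f(a),b]$ and $k\in\Z$, the set $[L_v]_k$ lies in a single element of $\cG$.
\end{lem}
\begin{proof}
We may suppose that $v=f(a)$. Every orbit in $[L_v]_k$ then has a $(k+1)$-lift ending at $(e,0)$, and these lifts all continue along the forward $G$-orbit of $(e,0)$. If that orbit avoids $\Omega$, then $[L_v]_k\subset X$. Otherwise the lifts enter $\Omega$ at the same time and at the same point.
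\end{proof}

\begin{lem}\label{lem:count}
Every element of $\cG$ meets $\hI$. Each element other than $X$ does so in at most three points, and only countably many do so in three. The restriction of $\hf$ to $E=X\cap\hI$ has zero entropy.
\end{lem}
\begin{proof}
An orbit with a lift belongs to $\hI$ exactly when the lift lies in $S$. A path in $S$ is built backwards from its end by choosing $B$-preimages outside~$\Gamma$. There is one choice at each point other than $e$, and there are two choices, $a$ and $\alpha_u$, at~$e$. So every point of $S$ is the end of a path in $S$. It follows that every $[L_v]_k$ meets $\hI$, and by compactness so does~$X$.

Suppose that a $k$-path in $S$ ends at $y\in\Gamma$ and has $\zeta_i=e$. Then $y$ is the first point of the forward orbit of $e$ to lie in $\Gamma$, and $k-i$ is the time taken to reach it. This determines both $y$ and~$i$. Consequently each point of $\Gamma$ is the end of exactly one $k$-path in $S$, except for at most one point, which is the end of two. For $v>f(a)$, the set $L_v\cap S$ consists of at most two points of $\Gamma$. So $[L_v]_k\cap\hI$ has at most three points, and has three for at most one value of~$v$.

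Finally, $E$ is the image under $\tau$ of the compact set of $B$-orbits which avoid $\Gamma$. The map $B$ is a monotone circle map of degree one, so it and its natural extension have zero entropy.
\end{proof}

\subsection{Continuous families}
Let $\{f_t\}_{t\in J}$ be as in Theorem~A, with $J$ compact. Each of $c_t$, $p_t$, $\alpha_t$ is the unique solution of a closed condition, and so is continuous in~$t$. Therefore $G_t$ and $H_t$ form continuous families, and the sets
\[
\{(\zeta,t):\zeta\notin\Omega_t\}\qquad\text{and}\qquad\{(\zeta,t):\zeta\in\overline{\Omega}_t\}
\]
are closed in $D\times J$. Let $\cG_*$ be the decomposition of $\hT_*$ which equals $\cG_t$ on each slice.

\begin{lem}\label{lem:usc}
$\cG_*$ is upper semi-continuous.
\end{lem}
\begin{proof}
Suppose that $z^j$ and $\bar z^j$ lie in a common element of $\cG_{t_j}$, and that $(z^j,\bar z^j,t_j)\to(z,\bar z,t)$. We must show that $z$ and $\bar z$ lie in a common element of $\cG_t$. We may assume that $z^j\ne\bar z^j$, so that these orbits have a common entry time $k_j$, where $k_j=+\infty$ means that both lie in $X_{t_j}$. When $k_j$ is finite, they agree at index $k_j+1$ and hence at all later indices.

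By compactness of $D$, and closedness of the first set above, an orbit which is a limit of orbits with $k$-lifts has a $k$-lift, obtained as a subsequential limit of theirs. After passing to a subsequence, there are three possibilities.
\begin{itemize}
\item If $k_j\to-\infty$, then $z=\bar z$.
\item If $k_j\to+\infty$, then $z$ and $\bar z$ have $k$-lifts for every $k$, and both lie in $X_t$.
\item If $k_j=k$ is a fixed integer, then $z$ and $\bar z$ have $k$-lifts ending in $\overline\Omega_t$, and $z_{k+1}=\bar z_{k+1}$. Calling this common value $v$, both lie in $[L_v]_k$, and Lemma~\ref{lem:edge} applies.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~A(a) and (b)]
Suppose first that $J$ is compact. By Lemma~\ref{lem:fibers} and Theorem~\ref{thm:brown}, we may identify $\hT_*$ with $S^2\times J$. The constant orbit at $p_t$ has no lift, because $B(p_\ell)=p_u$ and $p_u\in\Gamma$ by~\eqref{eq:hyp}. These orbits form an arc of one-point elements of $\cG_*$. By Lemma~\ref{lem:usc} and Theorem~\ref{thm:DH}, we may therefore identify $\hT_*/\cG_*$ with $S^2\times J$ too.

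The shift induces a slice-preserving homeomorphism of this quotient, that is, a continuous family $\{\chi_t\}$. Let $g_t$ be the restriction of the quotient map to $\hI_t$. By Lemma~\ref{lem:count}, $g_t$ is onto, (a) holds, and every fiber has zero entropy. Bowen's inequality \cite[Theorem~17]{Bo} bounds $h(\hf_t)-h(\chi_t)$ by the supremum of the entropies of the fibers. Hence $h(\chi_t)=h(\hf_t)=h(f_t)$.

A general $J$ is a locally finite union of compact intervals meeting at endpoints. The identifications over consecutive intervals can be matched by composing one of them with a homeomorphism of $S^2$.
\end{proof}

\subsection{Post-critically finite tent maps}\label{sec:pcf}
Let $f$ be a post-critically finite tent map of slope greater than $\sqrt2$. We recall the construction of de Carvalho and Hall~\cite{dCH}, in the form summarized in \cite[Section~5.5]{BCH}. It provides a disk $R$ with boundary $S$, and continuous surjections $\Phi\colon R\to R$ and $\pi\colon R\to I$ with $\pi\circ\Phi=f\circ\pi$, such that:
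\begin{enumerate}[(i)]
\item The diameter of $\Phi^j(\pi^{-1}(x))$ tends to zero as $j\to\infty$, uniformly in $x$.
\item $\pi|_S=\tau$, $\Phi^{-1}(S)=S\setminus\Gamma$, and $\Phi=B$ on $S\setminus\Gamma$.
\item Distinct points have the same $\Phi$-image if and only if they are points $x_u,x'_u\in\overline\Gamma$ with $f(x)=f(x')$.
\item There is a periodic orbit $P\subset S$ of $\Phi$ with the following property. Identify two points of $R$ if some iterate of $\Phi$ sends them to the same point, or sends both into $P$. Then the quotient is a sphere, on which $\Phi$ induces a generalized pseudo-Anosov map.
\end{enumerate}

\begin{proof}[Proof of Theorem~A(c)]
The map $\hR\to\hI$ induced by $\pi$ is injective by~(i). It is surjective by compactness, since $\Phi$ and $\pi$ are onto. We use it to identify the two natural extensions. By~(ii), an orbit $\xi\in\hR$ has a $k$-lift exactly when $\xi_k\in S$, and the lift is then $(\xi_i)_{i\le k}$.

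The sphere in~(iv) is obtained from $\hR$ by identifying two orbits if they eventually agree, or if both eventually lie in~$P$. It suffices to show that these are the identifications made by~$\cG$.

If two distinct orbits eventually agree, apply~(iii) at the last index $k$ where they differ. Both lie in one set $[L_v]_k$, so they are identified by Lemma~\ref{lem:edge}. Conversely, by~(iii), two orbits of $\hR$ in $[L_v]_k$ agree after index~$k$.

Orbits which eventually lie in $P$ are contained in $S$ by~(ii), so they belong to~$E$. For the converse, suppose that a forward $B$-orbit avoids both $\Gamma$ and~$P$. The arcs into which $P$ cuts $S$ are permuted cyclically by $B$, and one of them contains $\Gamma$. The visits of the orbit to this arc form a monotone sequence, so they eventually stay on one side of $\Gamma$. Some non-degenerate arc, joining a point of the orbit to a point of $P$, therefore has all its forward images disjoint from $\Gamma$. This is impossible, since $B$ multiplies the lengths of such arcs by the slope of~$f$.
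\end{proof}

This completes the proof of Theorem~A.

\section{The prime ends}\label{sec:prime}
From now on $f$ is as in Theorem~B, and $U=\hT\setminus\hI$. We show that $\hD$, the inverse limit of $G$, is the prime end compactification of $U$, and then read off the impressions and principal sets. The translation into kneading sequences is left to the appendix.

\subsection{Coordinates on $U$}
The inverse limit $\hS$ of $B$ is a circle~\cite{Br}, and its coordinate projections to $S$ are monotone. So $\hB$ is a circle homeomorphism with the same rotation number as $B$. By Lemma~\ref{lem:height}, this number is the height~$q$.

Apart from the fixed point at $s=\infty$, each orbit of $G$ has the form $\zeta_i=(y_i,\max(s-i,0))$ for a unique $\by\in\hS$ and $s\in[-\infty,\infty)$. Thus $\hD$ is a closed disk with coordinates $(\by,s)$, and its boundary $\{s=-\infty\}$ is $\hS$.

\begin{defn}[$\Gamma_i$, $\hD_k$, $\Psi$, $Z$]
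Let $\Gamma_i$ be the open arc $\{\by\in\hS:y_i\in\Gamma\}$. Let $\hD_k$ be the compact set of $\zeta\in\hD$ with $\zeta_i\notin\Omega$ for all $i<k$. In coordinates,
\begin{equation}\label{eq:Dk}
(\by,s)\notin\hD_k\iff\by\in\Gamma_i\text{ for some $i$ with }s-1<i<k .
\end{equation}
For $\zeta\in\hD_k$, let $\Psi(\zeta)\in\hT$ be the orbit with $k$-lift $(\zeta_i)_{i\le k}$. Let $Z$ be the set of points of $\hS$ whose neighborhoods all meet $\Gamma_i$ for arbitrarily negative~$i$.
\end{defn}
By Lemma~\ref{lem:lifts}, $\Psi$ is a well-defined injection on $\bigcup_k\hD_k$ which commutes with the shifts and is continuous on each $\hD_k$. It maps the interior of $\hD$ onto $U$, and boundary points into $\hI$. Since $\{s\ge k\}\subset\hD_k$, it is continuous on the interior, and hence is a homeomorphism there by invariance of domain. By~\eqref{eq:Dk}, it is also defined and continuous near every point of $\hS\setminus Z$.

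All orbits in $\Gamma_i$ have $y_{i+1}=e$, so the diameter of $\Gamma_i$ tends to zero as $i\to-\infty$. Also $\hB(\Gamma_i)=\Gamma_{i-1}$. Therefore $Z$ is the $\omega$-limit set of any point of $\Gamma_0$. There are two cases.
\begin{itemize}
\item We call $f$ \emph{free} if the forward orbit of $e$ avoids $\Gamma$. The arcs $\Gamma_i$ are then disjoint, so $\Psi$ is defined on all of $\hD$. By Poincar\'e's theory, $Z$ is a Cantor set if $q$ is irrational, and an orbit of period $n$ if $q=m/n$.
\item Otherwise we call $f$ \emph{captured}. Then $e$ is periodic, so $q=m/n$, and the orbit of $e$ meets $\Gamma$ only at $\eta=B^n(a)$. Let $\bet\in\hS$ be the periodic orbit with $\eta_0=\eta$. Then $Z$ consists of the $n$ shifts of $\bet$. We have $\tau(\eta)=f^n(a)\in(a,\alpha)$, and we write $V$ for the non-degenerate interval $[f(a),f^{n+1}(a)]$.
\end{itemize}

\subsection{Chains of crosscuts}
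A \emph{box at} $\by\in\hS$ is a set $W\times[-\infty,s_0]$, where $W$ is a closed arc with $\by$ in its interior. Its frontier in $\hD$ consists of a top and two sides.

\begin{lem}\label{lem:box}
At each $\by\in\hS$ there are arbitrarily small boxes whose frontiers lie in some $\hD_k$ and have $\Psi$-images of arbitrarily small diameter.
\end{lem}
\begin{proof}
If $\by\notin Z$, this follows from continuity.

Suppose that $f$ is free. Choose $k$ such that $\by\notin\overline{\Gamma_i}$ for all $i<k$. A connected subset of $\bigcup_{i<k}\Gamma_i$ lies in a single $\Gamma_i$, so the complement of this union accumulates on $\by$ from both sides. Put the sides of the box over points of this complement. For any given $s_0$, only finitely many $i$ occur in~\eqref{eq:Dk}, so the top also lies in $\hD_k$ if the box is narrow enough. Now use the continuity of $\Psi$ on $\hD_k$, which contains~$\by$.

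Suppose that $f$ is captured. By equivariance it is enough to treat $\by=\bet$. Let $k\in n\Z$, and let $v$ be an interior point of~$V$. The ends $x_u,x'_u$ of $L_v$ bound a subarc of $\Gamma$ with $\eta$ in its interior. Let $W\subset\Gamma_k$ be the set of orbits whose $k$th term is in this subarc, and take $s_0=k+s_v$.

Neither $x_u$ nor $x'_u$ is on the forward orbit of $e$, so the sides of this box lie in $\hD_k$. The top does too, since $s_0\ge k$. On the frontier we have $\zeta_k\in L_v$, so its image is a crosscut $C(k,v)$ on which $z_{k+1}=v$. As $k\to-\infty$, the diameters of the box and of $C(k,v)$ tend to zero, uniformly in~$v$.
\end{proof}

The images of the frontiers of a nested sequence of such boxes form a chain. Any two such sequences interlace, so we obtain a well-defined prime end $\cP(\by)$.

\begin{lem}\label{lem:compact}
The map equal to $\Psi$ on the interior of $\hD$ and to $\cP$ on $\hS$ is a homeomorphism $\hD\to U\cup\PP$. It conjugates $\hB$ to the action of $\hH$ on $\PP$.
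\end{lem}
\begin{proof}
The map sends the relative interior of each box in Lemma~\ref{lem:box} into the basic neighborhood determined by its crosscut, so it is continuous. It is injective, since distinct points have disjoint boxes. It is onto, since its image is compact and contains the dense set~$U$. Equivariance extends from the interior by continuity.
\end{proof}

\subsection{Impressions and principal sets}
\begin{lem}\label{lem:impression}
The impression of $\cP(\by)$ is a point if $\by\notin Z$, and is $\hI$ if $\by\in Z$.
\end{lem}
\begin{proof}
The first statement follows from continuity of $\Psi$ at $\by$. If $\by\in Z$, each box at $\by$ contains $\overline{\Gamma_k}\times\{k\}$ in its interior for arbitrarily negative~$k$. On the $\Psi$-image of this set, the term $z_k=\tau(y_k)$ takes every value in $[a,\alpha]$. By Lemma~\ref{lem:onto}, there is an $N$ with $f^N([a,\alpha])=I$. So any $x\in\hI$ agrees at index $k+N$ with some point of the image. Letting $k\to-\infty$ shows that $x$ is in the impression.
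\end{proof}

The ray $s\mapsto\Psi(\by,s)$ converges to $\cP(\by)$ as $s\to-\infty$. If $\by\in\hD_k$, then the whole vertical over $\by$ lies in $\hD_k$. The ray then lands at $\Psi(\by)$, which is the only principal point. This covers all points of $\hS$, except those of $Z$ in the captured case.

\begin{lem}\label{lem:principal}
If $f$ is captured, the principal set of $\cP(\bet)$ is the set of limits of sequences $z^j\in\hT$ such that $z^j_{k_j+1}\in V$, with $k_j\in n\Z$ and $k_j\to-\infty$.
\end{lem}
\begin{proof}
Given such a sequence, choose $v_j$ in the interior of $V$, so close to $z^j_{k_j+1}$ that the crosscuts $C(k_j,v_j)$ converge to $\lim z^j$. A subsequence of them is a chain for $\cP(\bet)$.

Conversely, let $k\in n\Z$ and $k+1-n\le s\le k+1$. Then $(\bet,s)\in\hD_k$ by~\eqref{eq:Dk}, and its $k$th term lies in $\{\eta\}\times[0,1]$. So $\Psi(\bet,s)_{k+1}\in V$ by~\eqref{eq:H}. Every limit point of the ray over $\bet$, and hence every principal point, therefore has the stated form.
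\end{proof}

\begin{proof}[Proof of Theorem~B]
By Lemmas~\ref{lem:compact} and~\ref{lem:impression}, the prime end rotation number is $q$, and the prime ends not of the first kind are those in $\cP(Z)$, with impression $\hI$. Recall that an accessible point is the only principal point of some prime end.

\smallskip\noindent\emph{The free case.}
By Lemma~\ref{lem:height}, either $q$ is irrational or $f$ has endpoint type. All the rays land, so the prime ends in $\cP(Z)$ are of the second kind, and the accessible set is $\Psi(\hS)$.

If $q$ is irrational, each component of $\hS\setminus Z$ is a wandering arc, and so meets at most one $\Gamma_i$. Its closure lies in some $\hD_k$, and is therefore mapped to an arc. This proves~(a).

If $q=m/n$, the arcs $\Gamma_i$ approach each point of $Z$ from just one side as $i\to-\infty$, and by equivariance it is always the same side. From the other side $\Psi$ is continuous, by~\eqref{eq:Dk}. So $\hS$ splits into $n$ half-open arcs on which $\Psi$ is continuous and injective, as required in~(b).

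\smallskip\noindent\emph{The captured case.}
By Lemma~\ref{lem:height}, either $f$ has interior type or $\kappa=(w0)^\infty$. The set $\Psi(\hS\setminus Z)$ consists of $n$ disjoint immersed lines. Let $\Pi$ be the principal set of $\cP(\bet)$. Lemmas~\ref{lem:principal} and~\ref{lem:window} give $\Pi=\hI$ if $\kappa\succ w0(w1)^\infty$, and otherwise
\[
\Pi=\{x\in\hI:x_k\in[a,f^n(a)]\text{ for all }k\in n\Z\}\cong\varprojlim([a,f^n(a)],f^n).
\]
By Lemma~\ref{lem:window}(b), the latter is a proper subset of $\hI$, and is a single point exactly when $\kappa=(w0)^\infty$. This proves~(c).

Finally let $\kappa=(w0)^\infty$ and $\Pi=\{x\}$. The prime ends in $\cP(Z)$ are of the second kind, and the ray over $\bet$ lands at~$x$. By Lemma~\ref{lem:window}(b), $x$ has least period $n$. It is not of the form $\Psi(\by)$, because $\by$ would then be a periodic orbit avoiding $\Gamma$ with $\tau(y_0)=x_0$, which the same lemma excludes.

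Now let $\by\to\bet$ from the side corresponding to the subarc of $\Gamma$ between $\eta$ and~$a$. Let $k\in n\Z$ be least with $\by\in\Gamma_k$. Then $k\to-\infty$, $\by\in\hD_k$, and $\Psi(\by)_{k+1}=f(\tau(y_k))\in V$. So $\Psi(\by)\to x$ by Lemma~\ref{lem:principal}. The $n$ shifts of $x$ thus complete the $n$ lines to disjoint half-lines, which finishes~(b).
\end{proof}

\appendix
\section{Three lemmas on unimodal maps}
These lemmas are used only for Theorem~B, whose hypotheses we assume.

By~\cite{MT,Pa}, there is a non-decreasing surjection $\psi$ which semi-conjugates $f$ to the core tent map $F$ of slope $e^{h(f)}$, and sends $c$ to its turning point. As the slope exceeds $\sqrt2$, all large iterates of $F$ map any given non-degenerate interval onto the whole core~\cite{BB}.

\begin{lem}\label{lem:onto}
If $K\subset I$ is an interval and $\psi(K)$ is not a point, then $f^N(K)=I$ for all large $N$. In particular, this holds for $K=[a,c]$.
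\end{lem}
\begin{proof}
For all large $N$, the interval $f^N(K)$ has points on both sides of $c$, and so contains $c$. Hence for all large $N$ it contains $b$ and $a$.
\end{proof}

\begin{lem}\label{lem:height}
The rotation number of $B$ is the height $q$, and $q<1/2$. The map $f$ is captured if and only if $q>0$ is rational and $(w1)^\infty\prec\kappa\prec10(\hw1)^\infty$. In that case $\kappa$ begins with $w01$.
\end{lem}
\begin{proof}
Parametrize $S$ by $\R/\Z$, starting at $a$ and running first along the lower arc. Let $\tB$ be the lift of $B$ with $\tB(0)\in[0,1)$, and let $r$ be its translation number. For $y\in[0,1)$ we have
\begin{equation}\label{eq:turn}
\tB(y)\ge1\iff y\ge b,\qquad\quad\tB^2(y)\ge1\iff y\ge c_\ell .
\end{equation}
In particular $\tB^2(0)<1$, so $0\le r\le1/2$, and $\tB^2<2$ on $[0,1)$.

Suppose that $r=1/2$. By~\eqref{eq:turn}, there is a point $y$ of period two in $[b,1)$ with $B(y)\in[c_\ell,b)$. Then $x=\max(\tau(y),\alpha)$ satisfies $f(x)=\tau(B(y))\ge c$. It follows that $x<b$ and $f^2([a,x])=[a,\tau(y)]\subset[a,x]$, contrary to Lemma~\ref{lem:onto}. So $r<1/2$.

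Put $N_k=\fl{\tB^k(0)}$. Monotonicity gives $N_k\le kr\le N_k+1$, so $N_k=\fl{kr}$ whenever $kr\notin\Z$. Suppose that $k\ge1$ and $B^i(a)\notin\Gamma$ for $0\le i<k$. Then $f^k(b)=\tau(B^{k-1}(a))$, and~\eqref{eq:turn} gives
\begin{equation}\label{eq:code}
\kappa_k=N_{k+1}-N_{k-1}.
\end{equation}
The only possible exception is when $f^k(b)=c$, which forces $B^{k+1}(a)=a$; the right side is then~$1$. If $r$ is irrational, then $B$ has no periodic points, so $f$ is free, $\kappa$ is given by~\eqref{eq:sturm} with $r$ in place of $q$, and $q=r$.

Now let $r=m/n$, $w=w_r$ if $r>0$, and $A=\tB^n-m$. Since $A$ has a fixed point, $(A^j(0))_{j\ge0}$ is a monotone sequence in $(-1,1)$. If $f$ is captured, then $B^n(a)\in\Gamma$ and $A(0)<0$. For otherwise $A(0)$ and $1$ would lie in the same lift of $\overline\Gamma$, giving $A^2(0)=A(1)>1$.

\emph{Suppose that $A(0)\ge0$.} Then $f$ is free and $N_k=\fl{kr}$ for all $k$. If $r=0$, we get $\kappa=10^\infty$. If $r>0$, then $(w1)^\infty$ is an itinerary of $b$. Only the symbols following the copies of $w$ can be ambiguous, and $w$ is odd, so this itinerary is the least.

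\emph{Suppose that $A(0)<0$.} Then $r>0$, the point $a$ is not periodic under $B$, and $N_{jn}=jm-1$ for $j\ge1$. So~\eqref{eq:code} shows that $\kappa$ begins with $w01=10\hw$. If $f$ is free, it also shows that $\kappa_{n+1}=1$ and that $\kappa_2\kappa_3\dots$ has period $n$. Thus $\kappa=10(\hw1)^\infty$.

If $f$ is captured, write $\kappa=10\nu$ with $\nu=\hw\mu$. Here $\mu$ is an itinerary of $f^n(a)$, and $1\nu$ is an itinerary of $\alpha$. Since $f^n(a)<\alpha$, we have $\mu\preceq1\nu$, and so $\nu\succeq\hw1\nu$. Iterating gives $\nu\succeq(\hw1)^\infty$, that is, $\kappa\preceq10(\hw1)^\infty$. Equality would make $\kappa$ non-periodic and $\mu=1\nu$, contrary to~(R1). Also $\kappa=w0\ldots\succ(w1)^\infty$.

In every case, the characterization of height gives $q=r$.
\end{proof}

\begin{lem}\label{lem:window}
Let $f$ be captured. Put $\kappa^*=w0(w1)^\infty$ and $V'=[a,f^n(a)]$.
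\begin{enumerate}[(a)]
\item If $\kappa\succ\kappa^*$, then $f^N(V)=I$ for all large $N$.
\item If $\kappa\preceq\kappa^*$, then $V'\subset[a,c]$, $f(V')=V$, and $f^n(V')\subset V'$. If $\kappa\ne(w0)^\infty$, then $f^n(V')=V'$. If $\kappa=(w0)^\infty$, then $\bigcap_jf^{jn}(V')$ is a single point $x_0$ of least period $n$, and the forward $B$-orbits of both points of $\tau^{-1}(x_0)$ enter $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By Lemma~\ref{lem:onto}, it is enough to assume that $\psi(V)$ is a point and deduce that $\kappa\preceq\kappa^*$.

Suppose that $\psi(a)$ is not periodic under $F$. Then its orbit misses $\psi(c)$, so all points of $V$ share an itinerary. Moreover $\kappa$ is the $F$-itinerary of $\psi(b)$, which is not periodic because $F$ is expanding. This contradicts~(R1).

So $\psi(a)$ has some period $d$. Since $F^n$ fixes $F(\psi(a))$, $d$ divides $n$. As $\kappa\ne10^\infty$, the point $\psi(a)$ is not fixed. Its cycle therefore contains $\psi(b)$ and $\psi(c)$, and $d\ge3$.

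It follows that $\kappa_{jd}\kappa_{jd+1}=10$ for all $j$. For $0\le j<n/d$ these symbols belong to $w$, so by~\eqref{eq:sturm} the fractional part of $jdq$ is less than $q<1/2$. These fractional parts include $1-d/n$, and hence $d=n$. Consequently $\kappa=w0w\epsilon_2w\epsilon_3\dots$ for some symbols $\epsilon_j$. Each word $w0(w1)^jw$ is even, so $\kappa\preceq\kappa^*$.

(b) We have $n\ge3$, since $0<q<1/2$. For $0\le k<n$, let $W_k\subset S$ be the set of points which are eventually mapped to $B^k(\eta)$ by $B^n$. These sets are disjoint, with $\overline\Gamma\subset W_0$ and $c_\ell\in W_{n-2}$.

With $A$ as in the previous proof, let $\beta$ be the least positive fixed point of~$A$. Points of $[0,\beta)$ decrease under $A$ until they enter $[A(0),0)$, which projects into $\Gamma$. So $[0,\beta)\subset W_0$. In particular $\beta\le c_\ell$, and we may regard $[0,\beta]$ as a subinterval $[a,\beta]$ of $[a,c]$.

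For $0\le k<n$, the arc $B^k([0,\beta))$ misses $\Gamma$, and it misses $c_\ell$ unless $k=n-2$. Therefore $f^n=\tau\circ A$ on $[a,\beta]$. Let $x^*$ be the zero of $A$ in this interval. Then $f^n$ decreases from $f^n(a)$ to $a$ on $[a,x^*]$, and increases from $a$ to $\beta$ on $[x^*,\beta]$, where it satisfies $f^n(x)\le x$. Moreover, each $x\in[a,\beta]$ has an itinerary $\iota(x)$ with
\[
1\,\iota(x)=w\,\epsilon\,1\,\iota(f^n(x)),
\]
where $\epsilon=0$ for $x\le x^*$ and $\epsilon=1$ for $x>x^*$.

Thus $\kappa=w01\,\iota(f^n(a))$ and $\kappa^*=w01\,\iota(\beta)$. The word $w01$ is even and $\kappa^*$ is not periodic. So $\kappa\preceq\kappa^*$ implies $f^n(a)\le\beta$, using (R1) in the case of equality. This gives the first three assertions.

If $f^n(a)>x^*$, then $f^n(V')=V'$, and $\kappa$ begins with $w0w1$.

If $f^n(a)\le x^*$, then $f^n$ is decreasing on $V'$, and all points of $V'$ share an itinerary. The interval $\bigcap_jf^{jn}(V')$ contains a fixed point of $f^n$, and its ends are fixed by $f^{2n}$. By (R2) it is a single point $x_0$. In particular $f^n(a)<x^*$, so the orbit of $a$ misses $c$, and $\kappa=(w0)^\infty$.

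Both points of $\tau^{-1}(x_0)$ lie in $W_0$, so their orbits enter $\Gamma$. For $0<k<n$, the point $B^k((x_0)_\ell)$ lies in $W_k$ and projects to $f^k(x_0)$. Hence $f^k(x_0)\ne x_0$.
\end{proof}

\end{document}
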